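# A short proof of the Gowers–Karam approximation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gowers and Karam proved that a subset of $S^n$ defined by arbitrarily many mod-$p$ linear conditions can be approximated from inside by a set defined by boundedly many such conditions. We give a short elementary proof, which partitions the coordinates into blocks and conditions on the block sums. The same proof covers all finite Abelian groups and settles their conjecture on approximation from outside. A separate argument improves their quasipolynomial bound over $\mathbb F_p$ to a polylogarithmic one.

## 1. Introduction

Let $G,H$ be finite Abelian groups, let $S\subseteq G$ be non-empty, and let $\mu$ be the uniform probability measure on $S^n$. A *condition* is a pair $(\phi,E)$, where $\phi:G^n\to H$ is a homomorphism and $E\subseteq H$. It *holds* at $x$ if $\phi(x)\in E$. A family of conditions *defines* the set of $x\in S^n$ at which all its members hold. When $G=H=\mathbb F_p$, the homomorphisms are the linear forms, and these are the mod-$p$ conditions of [2].

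### Previous results

The main theorem of Gowers and Karam [2, Theorem 1.2] is the following.

> For every prime $p$, non-empty $S\subseteq\mathbb F_p$ and $\varepsilon>0$ there is $K$ such that, for every $n$, each set $V\subseteq S^n$ defined by mod-$p$ conditions contains a set $U$ defined by at most $K$ mod-$p$ conditions with $\mu(V\setminus U)\le\varepsilon$.

Their proof combines Fourier equidistribution estimates, a decomposition into symmetric families of bounded radius, and a sunflower induction on the radius. It gives $K\le 2^{16p^8\log(2/\varepsilon)^2}$. They extend the theorem to finite Abelian groups [2, Theorem 1.4] by a longer double induction on subgroups and radii. They also conjecture that, over $\mathbb F_p$, a bounded subfamily of the original conditions approximates $V$ from outside [2, Conjecture 7.2].

I know of no other proof of these theorems, no better bound, and no earlier resolution of the conjecture.

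### What is new

**Theorem A.** *For all finite Abelian groups $G,H$ and all $\varepsilon>0$ there is $K$ with the following property. Let $S\subseteq G$ be non-empty, let $n\ge1$, and let a family $\mathcal F$ of conditions define $V\subseteq S^n$. Then there are sets*
$$U\subseteq V\subseteq W,\qquad \mu(W\setminus U)\le\varepsilon,$$
*such that $U$ is defined by at most $K$ conditions and $W$ is defined by at most $K$ members of $\mathcal F$.*

This contains Theorems 1.2 and 1.4 of [2], as well as Conjecture 7.2. **Its entire proof is Section 2.** That section quotes no external result and uses no Fourier analysis, equidistribution or sunflowers.

The short proof gives a tower-type value of $K$. Section 3, which is not needed for Theorem A, supplies a bound better than that of [2].

**Theorem B.** *If $G=H=\mathbb F_p$ and $0<\varepsilon\le1$, then Theorem A holds with*
$$K=\big(2p^2+\lceil\log_2(1/\varepsilon)\rceil\big)^{44p^2}.$$
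*For odd $p$ and $S\supseteq\{0,1\}$, approximation from inside can require $\Omega_p\big((\log(1/\varepsilon))^{p-1}\big)$ conditions as $\varepsilon\to0$.*

The lower bound, with $S=\mathbb F_p$, answers [2, Question 7.1] in the negative. The separate result on polynomial conditions [2, Theorem 1.5] is not treated here.

### The idea, and credit

Fixing the sum of the coordinates in each block of a partition of $[n]$ cuts $S^n$ into cells. The key fact is that a condition which fails somewhere on a cell fails on a fixed proportion of it, *however many blocks there are*. Each round of refinement can therefore dispose of a fixed proportion of the region that is still undecided.

The corresponding fact without conditioning appears in [2, Propositions 2.5 and 5.1]. The set $F$ in Lemma 3 is chosen as in [2, Proposition 3.3]. The iteration is in the spirit of Trevisan's approximation of narrow DNF formulas by shallow decision trees [7].

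## 2. Proof of Theorem A

Translating $S$, and translating each $E$ accordingly, we may assume that $0\in S$. Every homomorphism $G^n\to H$ has the form $\phi(x)=\sum_j a_j(x_j)$, with *coefficients* $a_j\in\operatorname{Hom}(G,H)$. Put
$$c=|G|^{-|G||H|^2},\qquad N=|G|\cdot|\operatorname{Hom}(G,H)|.$$

Call a random variable *$\delta$-thick* if it takes each value with probability either $0$ or at least $\delta$.

**Lemma 1.** *A sum of any finite number of independent $\delta$-thick random variables in a finite Abelian group $A$ is $\delta^{|A|-1}$-thick.*

*Proof.* Let $X$ be $\gamma$-thick with support $P$, and let $Y$ be an independent $\delta$-thick variable with support $Q$. Then $X+Y$ is $\gamma\delta$-thick.

If $|P+Q|=|P|$, then $X+Y$ is even $\gamma$-thick. Indeed, in that case $P+y=P+Q$ for each $y\in Q$, so $\Pr[X=z-y]\ge\gamma$ for all $z\in P+Q$ and $y\in Q$.

Now add the variables one at a time, starting from $0$. We lose a factor $\delta$ only when the support grows in size, which happens at most $|A|-1$ times. ∎

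Given a partition of $[n]$ into blocks $B$, write $\sigma_B(x)=\sum_{j\in B}x_j$. A *cell* is a non-empty subset of $S^n$ obtained by prescribing every $\sigma_B(x)$.

**Lemma 2.** *For any partition, a condition that fails somewhere on a cell fails on at least a proportion $c$ of that cell.*

*Proof.* Let the condition be $(\phi,E)$, and put $\phi_B(x)=\sum_{j\in B}a_j(x_j)$. For uniform $x\in S^n$, the pair $(\sigma_B,\phi_B)\in G\times H$ is the sum of the independent $|G|^{-1}$-thick variables $(x_j,a_j(x_j))$, $j\in B$. By Lemma 1 it is $\delta$-thick, where $\delta=|G|^{-|G||H|}$. Hence $\phi_B$, conditioned on any possible value of $\sigma_B$, is $\delta$-thick.

A cell is a Cartesian product over the blocks. So for uniform $x$ in a cell, the variables $\phi_B$ are independent and $\delta$-thick. By Lemma 1 again, their sum $\phi$ is $c$-thick. ∎

**Lemma 3.** *Suppose that every block has size $1$ or at least $N$. Given a condition $(\phi,E)$, let $U_{\phi,E}$ be the union of the cells on which it holds everywhere. Then $U_{\phi,E}$ is defined by a single condition.*

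*Proof.* Let $a_B$ be a most frequent coefficient of $\phi$ in the block $B$, and put
$$\psi=\sum_B a_B\circ\sigma_B,\qquad \theta=\phi-\psi.$$
Then $\psi$ is constant on cells. The map $\theta$ ignores the coordinate in each singleton block and, by pigeonhole, at least $|G|$ coordinates in each other block.

We can move any point of $S^n$ into any given cell $C$ by changing only these ignored coordinates. This is clear for a singleton block. For the other blocks, note that the increasing chain $S\subseteq S+S\subseteq\cdots$ stabilises at the subgroup $\langle S\rangle$ within $|G|$ terms. So the ignored coordinates can be given any sum in $\langle S\rangle$, and hence so can the whole block.

It follows that $\theta(C)=\theta(S^n)$ for every cell $C$. Thus $\phi(C)=\psi(x)+\theta(S^n)$ for $x\in C$, and $U_{\phi,E}$ is defined by $(\psi,F)$, where
$$F=\{h\in H:\ h+\theta(S^n)\subseteq E\}.\qquad ∎$$

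**Proof of Theorem A.** Let $\mathcal G\subseteq\mathcal F$ have $k$ members and define the set $W(\mathcal G)\supseteq V$. Put two coordinates in the same block when every homomorphism occurring in $\mathcal G$ has equal coefficients at them. There are at most $N^k$ blocks, and so at most $|G|^{N^k}$ cells. These homomorphisms are constant on cells, so $W(\mathcal G)$ is a union of cells.

Call a cell *undecided* if it is contained in $W(\mathcal G)$ but not in $V$. Let $D(\mathcal G)$ be the union of the undecided cells.

For each undecided cell, choose a member of $\mathcal F$ that fails somewhere on it. Add all the chosen conditions to $\mathcal G$, obtaining $\mathcal G'$. The new cells refine the old ones, so $D(\mathcal G')\subseteq D(\mathcal G)\cap W(\mathcal G')$. By Lemma 2,
$$\mu(D(\mathcal G'))\le(1-c)\,\mu(D(\mathcal G)),\qquad\text{while}\qquad |\mathcal G'|\le k+|G|^{N^k}.$$

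Start from $\mathcal G=\varnothing$ and repeat this step $t$ times, where $(1-c)^t\le\varepsilon$. We obtain a family $\mathcal G$ with $\mu(D(\mathcal G))\le\varepsilon$, whose size is bounded in terms of $G,H,\varepsilon$ alone. Put $W=W(\mathcal G)$.

Finally, split every block of size less than $N$ into singletons. This refines the cells, and their number $M$ is still bounded. Let $U$ be the union of the new cells contained in $V$. Then $W\setminus U\subseteq D(\mathcal G)$, and
$$U=\bigcap_{(\phi,E)\in\mathcal F}U_{\phi,E}.$$
Each $U_{\phi,E}$ is a union of cells, so at most $2^M$ distinct sets occur in this intersection. By Lemma 3, each is defined by one condition. ∎

## 3. Supplement: bounds over $\mathbb F_p$

Let $G=H=\mathbb F_p$. We assume $|S|\ge2$, since otherwise one condition suffices. Put
$$L=2p^2+\lceil\log_2(1/\varepsilon)\rceil\ge8.$$
A *hyperplane* is a set $\{x\in S^n:\phi(x)=b\}$, where $\phi$ is a linear form, possibly zero.

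We again find $W$ first and then let $U$ be a union of cells, but we do both steps more economically. We need a standard rank argument, used for constraint sparsification in [3].

**Lemma 4.** *Let $f_1,\dots,f_k$ lie in a space of $\mathbb F_p$-valued functions that contains the constants and has dimension at most $d$. Suppose that each $f_i$ vanishes at some point where none of $f_1,\dots,f_{i-1}$ vanishes. Then $k\le d^{p-1}$.*

*Proof.* Evaluating the functions $1-f_i^{p-1}$ at these points gives a triangular matrix with unit diagonal, so they are linearly independent. They lie in the span of the products of $p-1$ basis functions. ∎

### Choosing the subfamily

Call $(x,y)$ a *$\rho$-correlated pair* if $x$ is uniform in $S^n$ and, independently for each $j$, the coordinate $y_j$ is copied from $x_j$ with probability $\rho$ and is otherwise resampled uniformly. Write $T_\rho f(x)=\mathbb E[f(y)\mid x]$.

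The General Hypercontractivity Theorem [6, Chapter 10] states that
$$\|T_\eta f\|_2\le\|f\|_{q/(q-1)}\quad\text{whenever } q>2 \text{ and } 0\le\eta\le(q-1)^{-1/2}|S|^{1/q-1/2}.$$
Take $q=2L$ and $\eta=\sqrt\rho$. For $A\subseteq S^n$ and a $\rho$-correlated pair with $\rho\le1/(2L^2)$, this gives
$$\Pr[x,y\in A]=\|T_{\sqrt\rho}1_A\|_2^2\le\mu(A)^{2-1/L}.\tag{1}$$

The next proof adapts the noise-stability method of Lovett–Zhang and Lovett–Wu–Zhang [4, 5]. Its random grid is a variant of the random subcubes in [1].

**Lemma 5.** *Let $R=L^{11(p-1)}$. If a set $D$ of density $\tau\ge2^{-L}$ is covered by hyperplanes, then one of them contains at least a proportion $1/(16R^2)$ of $D$.*

*Proof.* Order the hyperplanes, and colour each point of $D$ by the first one containing it. Let $\alpha$ be the largest density in $S^n$ of a colour class.

Put $m=2L^5$. Choose $h(j)\in[m]$ and $X_{j,a}\in S$, for $j\in[n]$ and $a\in[2m]$, independently and uniformly. Define
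$$z:[2m]^m\to S^n,\qquad z(u)_j=X_{j,u_{h(j)}}.$$
For fixed $z$, every function $\phi(z(u))-b$ has the form $\sum_{i=1}^m g_i(u_i)$. Functions of this form make up a space of dimension at most $2m^2\le L^{11}$. By Lemma 4, at most $R$ colours occur in the image of $z$.

Choose $u,v\in[2m]^m$ independently and uniformly. Let $\kappa$ be the probability, over $z,u,v$, that $z(u)$ and $z(v)$ lie in the same colour class. Each $z(u)$ is uniform in $S^n$, so two applications of Cauchy–Schwarz give
$$\kappa\ge R^{-1}\,\mathbb E_z\big(\Pr_u[z(u)\in D]\big)^2\ge\tau^2/R.$$

The probability that $u,v$ agree in at least $L^3$ places is at most
$$\binom m{L^3}(2m)^{-L^3}\le2^{-L^3}\le\tau^2/(2R).$$
The last step uses $1+2L+11p\log_2L\le6L^2\le L^3$.

If fixed $u,v$ agree in $\rho m<L^3$ places, then $(z(u),z(v))$ is a $\rho$-correlated pair with $\rho<1/(2L^2)$. Summing (1) over the colour classes therefore yields
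$$\tau^2/R\le\kappa\le\tau^2/(2R)+\tau\alpha^{1-1/L}.$$
Since $\tau^{1/(L-1)}\ge1/4$, we obtain $\alpha\ge(\tau/2R)^{1+1/(L-1)}\ge\tau/(16R^2)$. ∎

### Choosing the cells

The *cells* of a space $\Lambda$ of linear forms are the non-empty subsets of $S^n$ obtained by prescribing the values of all its members. The following substitute for Lemmas 2 and 3 uses the usual character estimate, as in [2, Section 2].

**Lemma 6.** *Let $r=p^3(t+p)$. Any set of at most $t$ linear forms lies in a space $\Lambda$ of dimension at most $t(1+2r)$ with the following property. For every form $\phi$ there is $\psi\in\Lambda$ such that $\theta=\phi-\psi$ takes each value in $\theta(S^n)$ on at least a proportion $p^{1-p}/3$ of every cell of $\Lambda$.*

*Proof.* Write $|\lambda|$ for the number of non-zero coefficients of a form $\lambda$. For $J\subseteq[n]$, let $\Lambda_J$ be the span of the given forms after their coefficients in $J$ have been set to zero.

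Start with $J=\varnothing$. While some $\lambda\in\Lambda_J$ has $0<|\lambda|<2r$, add the coordinates occurring in $\lambda$ to $J$. Each step lowers $\dim\Lambda_J$, so we finish with $|J|\le2rt$. Let $\Lambda$ be spanned by $\Lambda_J$ and the forms $x_j$, $j\in J$.

Given $\phi$, choose $\psi\in\Lambda$ to minimise $|\theta|$. Then $\theta$ involves no coordinate in $J$. We claim that
$$|\lambda+s\theta|\ge r\qquad(0\ne\lambda\in\Lambda_J,\ s\in\mathbb F_p).\tag{2}$$
This is clear for $s=0$. Otherwise minimality gives $|\theta|\le|\lambda+s\theta|$, so $2r\le|\lambda|\le2|\lambda+s\theta|$.

Let $\omega=e^{2\pi i/p}$. Two independent uniform elements $y,y'$ of $S$ differ with probability at least $1/2$. So for $a\ne0$,
$$|\mathbb E\,\omega^{ay}|^2=\mathbb E\cos\frac{2\pi a(y-y')}p\le\cos^2\frac\pi p\le e^{-2/p^2}.$$
Hence $|\mathbb E_{x\in S^n}\,\omega^{\lambda(x)}|\le e^{-|\lambda|/p^2}$ for every form $\lambda$.

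Let $\Phi=(\lambda_1,\dots,\lambda_d)$ be a basis of $\Lambda_J$, so $d\le t$. For $a\in\mathbb F_p^d$ and $b\in\theta(S^n)$,
$$\Pr[\Phi=a,\theta=b]=p^{-d-1}\sum_{w\in\mathbb F_p^d}\sum_{s\in\mathbb F_p}\mathbb E\,\omega^{w\cdot(\Phi-a)+s(\theta-b)}.$$
The terms with $w=0$ contribute $p^{-d}\Pr[\theta=b]$, and $\Pr[\theta=b]\ge p^{1-p}$ by Lemma 1. By (2), the other terms contribute at most $e^{-r/p^2}\le p^{-t-p}$ in modulus. Therefore
$$\tfrac12p^{-d}\Pr[\theta=b]\le\Pr[\Phi=a,\theta=b]\le\tfrac32p^{-d}\Pr[\theta=b].$$
Summing over $b$ gives $\Pr[\Phi=a]\le\frac32p^{-d}$, and so $\Pr[\theta=b\mid\Phi=a]\ge p^{1-p}/3$. Conditioning also on the coordinates in $J$ changes nothing, because they are independent of $(\Phi,\theta)$. ∎

### Proof of Theorem B

**Upper bound.** The complement of $V$ is the union of the hyperplanes $\{\phi=b\}$ with $(\phi,E)\in\mathcal F$ and $b\notin E$. Start with $W=S^n$. While $\mu(W\setminus V)\ge2^{-L}$, apply Lemma 5 to $W\setminus V$ and impose the member of $\mathcal F$ that it supplies. This process stops after at most $16R^2L\le L^{22p}=:t$ steps.

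Apply Lemma 6 to the chosen forms. Then $W$ is a union of cells of $\Lambda$. Let $U$ be the union of the cells contained in $V$. On each cell in $W\setminus U$, some member of $\mathcal F$ fails somewhere, and so fails on at least a proportion $p^{1-p}/3$ of the cell. Hence
$$\mu(W\setminus U)\le3p^{p-1}\mu(W\setminus V)\le3p^{p-1}2^{-L}\le\varepsilon.$$

Lemma 6 also gives $\theta(C)=\theta(S^n)$ for every cell $C$. As at the end of the proof of Lemma 3, each $U_{\phi,E}$ is therefore defined by a condition $(\psi,F)$ with $\psi\in\Lambda$. So the complement of $U$ is a union of hyperplanes $\{\psi=b\}$ with $\psi\in\Lambda$.

List these hyperplanes, and discard any that is covered by its predecessors. By Lemma 4, the number remaining is at most
$$(1+\dim\Lambda)^{p-1}\le(6p^3t^2)^{p-1}\le L^{(44p+3)(p-1)}\le L^{44p^2}.$$
The corresponding conditions $(\psi,\mathbb F_p\setminus\{b\})$ define $U$.

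**Lower bound.** Let $p\ge3$ and $S\supseteq\{0,1\}$. Divide $[n]$ into $p-1$ parts of size $m$. A *transversal* is a set with exactly one element in each part. Define $V$ by the conditions
$$x_j\in\{0,1\}\quad(j\in[n]),\qquad\sum_{j\in T}x_j\ne p-1\quad(T\text{ a transversal}).$$
Thus $V$ consists of the $0/1$ vectors that vanish on at least one part. If $\varepsilon<p^{-n}$, an $\varepsilon$-approximation from inside must equal $V$.

Suppose that $(\psi,F)$ holds throughout $V$, with $F\ne\mathbb F_p$. We claim that $\psi$ involves at most $p-1$ coordinates. Otherwise we could choose $p-1$ of its coordinates with two in the same part. Every $0/1$ vector supported on those coordinates lies in $V$. But $\psi$ takes every value on such vectors, since a sum of $p-1$ two-element subsets of $\mathbb F_p$ is all of $\mathbb F_p$ by the Cauchy–Davenport theorem. This contradicts $F\ne\mathbb F_p$.

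If this condition excludes the indicator vector $1_T$ of a transversal, then $\psi$ involves every coordinate in $T$, because changing any $1$ of $1_T$ to $0$ gives a point of $V$. So each condition excludes at most one such vector, and at least $m^{p-1}$ conditions are needed. Taking $m$ as large as possible subject to $\varepsilon<p^{-(p-1)m}$ completes the proof. ∎
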